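\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Quantitative Extended Variational Principle\\ for Disordered Spherical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an extended variational principle, with a rate of convergence, for mixed spherical spin glasses with any number of species, at any temperature. The covariance need not be convex or even. At every size $N$ the pressure lies below the Crisanti--Sommers value, and the difference is $O(N^{-4/7})$. This improves to $O(N^{-2/3})$ when the Parisi measure has an atom at the origin, and to the optimal $O(N^{-1}\ln N)$ under a nondegeneracy condition that all pure $p$-spin models with $p\ge3$ satisfy. We also obtain a central limit theorem for the free energy in an external field, with explicit centering and variance, and finite size bounds for the ground state.
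\end{abstract}

\section{Introduction}

The scheme of Aizenman, Sims and Starr \cite{ass} describes the pressure of a mean field spin glass by two inequalities. A generalized bound says that every auxiliary structure gives a trial function lying above the pressure. A reversed bound says that the best structure closes the gap as the size $N$ tends to infinity. De Sanctis \cite{lds} carried this Extended Variational Principle over to the spherical model with two-body interactions.

The limit is now known for all mixed spherical models, and equals the Crisanti--Sommers value $P$. Talagrand \cite{t} proved this for even interactions, W.-K.~Chen \cite{wkc} for all mixtures, and Bates and Sohn \cite{bs} for several species with convex covariance. H.-B.~Chen and Mourrat \cite{cm} recently removed the convexity assumption, and their formula was put in Crisanti--Sommers form in \cite{cim}.

Less is known at finite size. There are sharp results for special spherical models, such as the two-body model \cite{bl} and the pure models at very low temperature \cite{subag}. For the Ising SK model without field, Aronow and Lopatto \cite{al} bound the finite size correction by $O(N^{-2/3})$, and quantitative estimates for non-convex models with independent spins appear in \cite{ho,bchim}. Central limit theorems in a field, centered at the finite size mean, were proved for even one-species models in \cite{cdp} (Ising free energy) and \cite{cs} (spherical ground state). We know of no earlier rate of convergence, or central limit theorem, that covers general spherical models.

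We show that, for every mixed spherical model and every $N$,
\[
P-CN^{-4/7}\ \le\ \frac1N\E\ln Z_N\ \le\ \inf_{\cR}G_N(\cR)\ \le\ P ,
\]
where the trial function $G_N$ involves one-body Hamiltonians only. The error is $O(N^{-2/3})$ or $O(N^{-1}\ln N)$ under explicit conditions on the Parisi measure. All these errors are smaller than the Gaussian scale $N^{-1/2}$, and the same estimates give a central limit theorem for $(\ln Z_N-NP)/\sqrt N$. The proofs do not use the known value of the limit.

The reversed bound builds on \cite{al}. From that paper we take the idea of minimizing at each step of the interpolation, the use of the Brascamp--Lieb inequality conditionally on the spin, the averaging over windows of quantiles, and the passage through fractional moments. The generalized bound rests on concavity in the covariance, a property found for product spaces in \cite{bchim}; we prove the version we need. Four ingredients are added here.
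\begin{itemize}
\item The auxiliary fields are generated by a separable, uniformly convex majorant of the covariance. This handles non-convex, odd and pure models at once. For one species the majorant is the dual variable of Jagannath and Tobasco \cite{jt}; the convex structure behind it for several species is studied in \cite{cim}.
\item A Cram\'er--Rao inequality makes the upper bound exact at finite $N$.
\item The first order cost of a fractional moment is the same in the two bounds and cancels, even in a field.
\item Stiffening the majorant along the interpolation gives the sharp logarithmic rate.
\end{itemize}

We first describe the models and the structures. We then prove the generalized bound, the reversed bound and the variational principle. Fluctuations, deterministic fields and ground states come last.

\section{Spherical Models}

Fix positive proportions $\lambda_1,\dots,\lambda_D$ with sum one. Let $N$ run over the sizes for which all $N_s=\lambda_sN$ are integers, at least $2$. The configuration space is
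\[
S_N=\prod_{s=1}^D\{\sigma^s\in\mathbb R^{N_s}:|\sigma^s|^2=N_s\},
\]
with its uniform probability $d\sigma$. The overlap $R(\sigma,\sigma')$ is the vector with entries $R^s=\sigma^s\cdot\sigma'^s/N_s$. The Hamiltonian is the centered Gaussian field with
\[
\E H_N(\sigma)H_N(\sigma')=N\xi(R(\sigma,\sigma')).
\]
Here $\xi$ is a power series with nonnegative coefficients, convergent in a neighborhood of $[-1,1]^D$, with $\xi(0)=0$, in which every variable occurs. The temperature is absorbed in $\xi$, and linear terms are Gaussian external fields. The model of \cite{lds} has $D=1$ and $\xi$ proportional to $x^2$. Put
\[
Z_N=\int e^{H_N(\sigma)}d\sigma,\qquad
\varphi_N(0)=\frac1N\E\ln Z_N,\qquad
\varphi_N(\varepsilon)=\frac1{N\varepsilon}\ln\E Z_N^\varepsilon\quad(0<\varepsilon<1).
\]
With $\one=(1,\dots,1)$, let
\[
B=\max_s\frac{\partial_s\xi(\one)}{\lambda_s},\qquad K=\sum_{s,s'}\partial_s\partial_{s'}\xi(\one).
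\]
Constants $c,C>0$ may depend on $\xi$ and $\lambda$, but not on $N$. By Jensen's inequality, truncating $\xi$ to a polynomial $\tilde\xi$ changes $\varphi_N(\varepsilon)$ by at most $(\xi(\one)-\tilde\xi(\one))/2$.

We use two general inequalities.

\emph{Brascamp--Lieb} \cite{brl}. Let a probability measure on a convex subset of a Euclidean space have density proportional to $e^{-W-W_1}$, with $W,W_1$ smooth and convex. Let $G$ be smooth and bounded and $b\ge0$ a bounded function. If $(z\cdot\nabla G)^2\le b\;z\cdot\nabla^2W z$ everywhere, for all vectors $z$, then $\Var G\le\E b$. (The degenerate case follows by adding a small quadratic term to $W$.)

\emph{Gaussian convexity} \cite{conv}. If $F$ is convex and Lipschitz and $g$ is a standard Gaussian vector, then $\varepsilon^{-1}\ln\E e^{\varepsilon F(g)}$ is convex in $\varepsilon\ge0$. By truncation, $\varphi_N$ is therefore convex on $[0,1)$.

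\subsection{The Limiting Functional}

For a probability measure $\nu$ on $[0,1]$ let
\[
\chi_\nu(r)=\int_r^1\nu([0,x])\,dx=1-r-\int(x-r)_+\,\nu(dx),\qquad
S(\nu)=\frac12\int_0^1\Big(\frac1{\chi_\nu(r)}-\frac1{1-r}\Big)dr .
\]
The last integrand is nonnegative and vanishes beyond the support of $\nu$. For a probability measure $\nu$ on $[0,1]^D$ with marginals $\nu_s$, the Crisanti--Sommers functional is
\[
\cP(\nu)=\frac12\Big(\xi(\one)-\int\xi\,d\nu\Big)+\sum_s\lambda_sS(\nu_s),\qquad P=\min_\nu\cP(\nu).
\]
The minimum exists by compactness and Fatou's lemma. Call $\nu$ \emph{monotone} if it is the image of Lebesgue measure on $[0,1)$ under a coordinatewise nondecreasing path. The monotone coupling of given marginals maximizes the integral of every monomial, by the rearrangement inequality. We may thus fix a monotone minimizer $\mu$, the Parisi measure.

Write $\chi_s=\chi_{\mu_s}$, $\chi_*=\max_s\chi_s(0)\le1$ and $\bar r=(B+1)/(B+2)$. Define $\eta_s$ on $[0,1]$ by
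\[
\eta_s(0)=\eta_s'(0)=0,\qquad \eta_s''(r)=\chi_s(\min(r,\bar r))^{-2}\ \ge\chi_*^{-2},
\]
and set
\begin{equation}\label{gap}
v=\max_{x\in[0,1]^D}\Big(\xi(x)-\sum_s\lambda_s\eta_s(x_s)\Big)\ge0,\qquad
\Delta(x)=v+\sum_s\lambda_s\eta_s(x_s)-\xi(x)\ge0 .
\end{equation}
The majorant mentioned in the Introduction is $v+\sum_s\lambda_s\eta_s$.

\begin{lemma}\label{parisi}
Let $r_s$ be the largest point of the support of $\mu_s$.
\begin{enumerate}
\item[(a)] $\int_0^{r_s}\chi_s^{-2}\le B$, $r_s<\bar r$ and $\eta_s'(1)\le3B+4$.
\item[(b)] $\Delta=0$ on the support of $\mu$, and $\partial_s\Delta>0$ where $x_s\ge\bar r$.
\item[(c)] $\cP((1-\varepsilon)\mu+\varepsilon\delta_0)\le P+\varepsilon v/2+B^{3/2}\varepsilon^2/2$.
\item[(d)] If $\underline x$ is the lowest point of the support of $\mu$, then $v=\xi(\underline x)-\frac12\underline x\cdot\nabla\xi(\underline x)$. Moreover $v>0$ if and only if $\xi$ has a linear term.
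\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y<r_s$ replace $x_s$ by $\min(x_s,y)$, and let $e=\int(x_s-y)_+d\mu>0$. The first term of $\cP$ grows by at most $e\lambda_sB/2$, while $\chi_s$ grows by $e$ on $[0,y]$ and decreases nowhere. Minimality gives $\int_0^y[\chi_s(\chi_s+e)]^{-1}\le B$. Let $y\uparrow r_s$. The other claims follow because $\chi_s(r)\le1-r$, with equality for $r\ge r_s$.

(b) For $x\in[0,\bar r]^D$, the derivative of $\cP$ at $\mu$ in the direction $\delta_x-\mu$ is $\frac12(\Delta(x)-\int\Delta\,d\mu)$, and it is nonnegative. For $x_s\ge\bar r$ we have $\eta_s'(x_s)\ge\bar r/(1-\bar r)>B$, so $\partial_s\Delta>0$. Hence $\int\Delta\,d\mu\le\min\Delta=0$.

(c) The function $\chi_s$ grows by $z=\varepsilon(1-r-\chi_s)\ge0$, and $(\chi+z)^{-1}\le\chi^{-1}-z\chi^{-2}+z^2\chi^{-3}$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^1(1-r-\chi_s)\chi_s^{-2}\,dr=\int\eta_s\,d\mu_s ,
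\end{equation}
so by (b) the terms of first order add up to $\varepsilon v/2$. Concavity gives $\chi_s(r)\ge(1-r)\chi_s(0)$, and therefore
\[
\frac{1-r-\chi_s(r)}{\chi_s(r)}\le\frac{1-\chi_s(0)}{\chi_s(0)}\le\frac{\sqrt{r_s}}{\chi_s(0)}\le\sqrt B .
\]
With (a), this yields $\int(1-r-\chi_s)^2\chi_s^{-3}\le B^{3/2}$.

(d) Each $\eta_s$ is quadratic on $[0,\underline x_s]$. The equations $\Delta(\underline x)=0$ and $\underline x\cdot\nabla\Delta(\underline x)=0$ then give the formula. Without linear terms $x\cdot\nabla\xi\ge2\xi$, so $v=0$. With a linear term, the function maximized in (\ref{gap}) takes positive values near $0$.
\end{proof}

\begin{definition}
The model is \emph{nondegenerate} if $\mu(\{0\})>0$ and $\Delta(x)\ge c\dist(x,\cZ)^2$ on $[0,1]^D$, for some finite set $\cZ\subset[0,1]^D$ and some $c>0$.
\end{definition}

\subsection{Cascade Structures}

We use the structures whose weights form a Ruelle cascade, and we prescribe the variances of the cavity fields directly.

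\begin{definition}
A \emph{Cascade Structure} is a pair $\cR=(m,q)$, where
\begin{itemize}
\item $0=m_0<m_1<\dots<m_k<m_{k+1}=1$ are exponents, with masses $w_j=m_{j+1}-m_j$;
\item $0=q^s_0\le q^s_1\le\dots\le q^s_k$, for each species $s$, are field variances.
\end{itemize}
\end{definition}

Suppose for now that $\xi$ is a polynomial. Using tensor powers, choose a finite dimensional vector $T_0(\sigma)$ with $T_0(\sigma)\cdot T_0(\sigma')=N\xi(R)$, and let $T(\sigma)=(T_0(\sigma),\sigma^1,\dots,\sigma^D)$. Given $t\ge0$, let $g_1,\dots,g_k$ be independent centered Gaussian vectors in this space, with independent coordinates. In block $s\ge1$ the coordinates of $g_j$ have variance $q^s_j-q^s_{j-1}$. In block $0$ they have variance $t$ if $j=1$, and vanish otherwise. Put $X_j=g_1+\dots+g_j$ and
\[
f_k(x)=\ln\int e^{x\cdot T(\sigma)}d\sigma,\qquad
f_{j-1}(x)=\frac1{m_j}\ln\E e^{m_jf_j(x+g_j)},
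\]
\[
\psi(t,q)=\frac{f_0(0)}N-\frac12\Big(t\xi(\one)+\sum_s\lambda_sq^s_k\Big).
\]
In particular $\psi(1,0)=\varphi_N(m_1)-\xi(\one)/2$.

Let $\bE$ refer to the law of $(g_1,\dots,g_k,\sigma)$ with density
\begin{equation}\label{tilt}
e^{X_k\cdot T(\sigma)-f_k(X_k)}\prod_{j=1}^ke^{m_j(f_j(X_j)-f_{j-1}(X_{j-1}))}
\ \propto\ \exp\Big(X_k\cdot T(\sigma)-\sum_{j=1}^kw_jf_j(X_j)\Big)
\end{equation}
with respect to the Gaussian law times $d\sigma$. It is invariant under $\prod_sO(N_s)$. Let $\cF_j$ be generated by $g_1,\dots,g_j$. Let $R_j$ be the overlap of two copies of $\sigma$ that are conditionally independent given $\cF_j$, and $p_j=\bE R_j$. The \emph{trial function} is
\begin{equation}\label{trial}
G_N(\cR)=\frac{\xi(\one)}2+\psi(0,q)-\frac12\sum_{j=1}^kw_j\,\bE\Big[\xi(R_j)-\sum_s\lambda_sq_j^sR^s_j\Big]_{t=0}.
\end{equation}
At $t=0$ only the one-body fields are present, so (\ref{trial}) makes sense for every $\xi$.

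For a fixed species we drop the index $s$ and write $n=N_s$,
\[
a_j=\bE[\sigma^s|\cF_j],\quad C_j=\Cov(\sigma^s|\cF_j),\quad
A_j=\nabla^2_{x^s}f_j(X_j),\quad \alpha_j=n^{-2}\,\bE\tr A_j^2 .
\]
Then $p_j=\bE|a_j|^2/n$, and $0=p_0\le p_1\le\dots\le p_k\le p_{k+1}:=1$.

\begin{lemma}\label{ident}
The functions $f_j$ are convex, and $\psi$ is $C^1$ with
\begin{equation}\label{deriv}
\partial_t\psi=-\frac12\sum_{j=1}^kw_j\,\bE\xi(R_j),\qquad
\partial_{q^s_j}\psi=-\frac12\lambda_sw_jp_j^s .
\end{equation}
For each species $m_{j+1}C_j\le A_j\le C_j$. Let $\chi$ be the function $\chi_\nu$ of $\nu=\sum_{j=0}^kw_j\delta_{p_j}$. If $\theta=q_{j+1}-q_j>0$, then
\begin{equation}\label{cr}
\theta\le\int_{p_j}^{p_{j+1}}\frac{dr}{\chi(r)^2},\qquad
\alpha_j\le\frac{p_{j+1}-p_j}{n\theta}+(p_{j+1}-p_j).
\end{equation}
\end{lemma}

\begin{proof}
Put $b_j=\bE[T(\sigma)|\cF_j]$ and $b_{k+1}=T(\sigma)$. Differentiating the recursion gives
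\begin{equation}\label{hess}
\nabla f_j(X_j)=b_j,\qquad
\nabla^2f_j(X_j)=\sum_{i=j+1}^{k+1}m_i\,\bE[(b_i-b_{i-1})^{\otimes2}|\cF_j].
\end{equation}
Convexity of $f_j$ follows from H\"older's inequality. Formula (\ref{hess}) gives the bounds on $A_j$ and the identity $\bE\tr A_j=n\chi(p_j)$.

By the heat equation, the derivative of $f_0(0)$ in the variance of a coordinate of $g_j$ is half the corresponding diagonal entry of
\[
\bE[\nabla^2f_j(X_j)+m_jb_j^{\otimes2}]=\bE\,T^{\otimes2}-\sum_{i=j}^kw_i\,\bE\,b_i^{\otimes2}.
\]
Taking the trace over each block gives (\ref{deriv}).

Given $\cF_j$, tilting the law of $g=g^s_{j+1}$ by $e^{y\cdot g}$ amounts to shifting $X_j^s$ by $\theta y$. Differentiating in $y$, we get the conditional covariances $\Cov(g)=\theta(1+m_{j+1}\theta A_j)$ and $\Cov(a_{j+1},g)=\theta A_j$. The joint covariance of $(a_{j+1},g)$ is nonnegative, so its Schur complement is too. Hence
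\[
p_{j+1}-p_j\ge\frac\theta n\,\bE\tr\frac{A_j^2}{1+m_{j+1}\theta A_j}.
\]
Since $A_j\le n$, the second inequality in (\ref{cr}) follows. By Jensen's inequality the right side is also at least $\theta\chi(p_j)^2/(1+m_{j+1}\theta\chi(p_j))$. As $\chi$ has slope $-m_{j+1}$ on $[p_j,p_{j+1}]$, this rearranges to $p_{j+1}-p_j\ge\theta\chi(p_j)\chi(p_{j+1})$, which is the first inequality.
\end{proof}

\section{Generalized Bound}

The usual proof of the bound needs a sign along the whole interpolation, and hence a convex $\xi$. With concavity, the derivative at the starting point is enough.

\begin{theorem}[Generalized Bound]\label{gb}
For every $\xi$, every $N$ and every Cascade Structure,
\[
\varphi_N(0)\le\varphi_N(m_1)\le G_N(\cR).
\]
\end{theorem}

\begin{proof}
The first inequality is Jensen's. For the second we may take $\xi$ polynomial. By (\ref{deriv}) it reads
\[
\psi(1,0)\le\psi(0,q)+\partial_t\psi(0,q)-q\cdot\nabla_q\psi(0,q),
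\]
so it suffices to show that $\psi$ is concave.

We use the cascade representation \cite[Theorem 2.9]{pan}. In the tree with leaves $\mathbb N^k$, give the children of each vertex of depth $j-1$ the weights $\Gamma_i^{-1/m_j}$, where $(\Gamma_i)$ is an independent unit Poisson process. Give them also independent copies of $g_j$. Let $u_\gamma$ be the product of the weights, and $X_\gamma$ the sum of the vectors, along the path to the leaf $\gamma$. Then
\[
f_0(0)=\E\ln\sum_\gamma u_\gamma\int e^{X_\gamma\cdot T(\sigma)}d\sigma-\E\ln\sum_\gamma u_\gamma .
\]
By monotone convergence it is enough to prove concavity of the first term when each vertex keeps only its first $M$ children. List these in random order. Their log-weights then have the law of $(E_i-\ln\Gamma_{M+1})/m_j$, with $E_i$ independent unit exponentials. So the energy $\ln u_\gamma+X_\gamma\cdot T(\sigma)$ of a state $\rho=(\sigma,\gamma)$ is linear in a finite random vector $\omega$ with log-concave law. The law of the energies is invariant under $\prod_sO(N_s)$ and under automorphisms of the tree. Any two states are exchanged by one of these symmetries.

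The covariance of the Gaussian part is linear in $(t,q)$. Let $J(\rho,\rho')$ be its derivative along a segment; it is constant on the diagonal. Write $\langle\cdot\rangle$ for the Gibbs average, $Z$ for the partition function, $J_{il}=J(\rho^i,\rho^l)$, and
\[
I_1=\E\langle J_{12}^2\rangle,\qquad I_2=\E\langle J_{12}J_{13}\rangle,\qquad I_3=\E\langle J_{12}J_{34}\rangle .
\]
Two Gaussian integrations by parts show that the second derivative of $\E\ln Z$ along the segment is $-\frac12(I_1-4I_2+3I_3)$.

Under $\E\langle\cdot\rangle$, condition on $\rho^1,\rho^2$. The density of $\omega$ is then $e^{-W}$ times a log-concave function, with $W=2\ln Z$. Let $G$ be the Gibbs average of $J_{13}-J_{23}$ over $\rho^3$. Its conditional mean is zero, because the symmetry exchanging $\rho^1$ and $\rho^2$ changes its sign. When $\omega$ moves in a given direction, the derivative of $G$ is the Gibbs covariance of $J_{13}-J_{23}$ with the change in the energy of $\rho^3$. The second derivative of $W$ is twice the Gibbs variance of that change. The Cauchy--Schwarz and Brascamp--Lieb inequalities thus give
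\[
2(I_2-I_3)=\E\langle G^2\rangle\le\tfrac12\,\E\langle\Var_{\rho^3}(J_{13}-J_{23})\rangle=I_1-2I_2+I_3 ,
\]
that is, $I_1-4I_2+3I_3\ge0$.
\end{proof}

The trial function can be compared with the limiting functional with no error term.

\begin{theorem}[Exact Upper Bound]\label{exact}
Let $0<\varepsilon<1$ and $\nu(\{0\})\ge\varepsilon$. Then, for every $N$,
\[
\varphi_N(\varepsilon)\le\inf_{\cR:\,m_1=\varepsilon}G_N(\cR)\le\cP(\nu).
\]
\end{theorem}

\begin{proof}
Take the monotone coupling of the marginals and round the coordinates down to a fine grid in $[0,1)$. Rounding down does not increase $S$. So we may assume $\nu=\sum_{j=0}^kw_j\delta_{x_j}$, with $w_0=\varepsilon$ and $0=x^s_0\le\dots\le x^s_k<1$. This fixes $m$. At $t=0$ the species are independent and $\psi(0,q)=\sum_s\lambda_s\psi_s(q^s)$. We fix a species.

\emph{Entropy.} Let $L(x)=\max_q[\psi_s(q)+\frac12\sum_jw_jx_jq_j]$. The one-species functions $f_j$ are $\sqrt n$-Lipschitz, so Gaussian concentration gives
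\[
\psi_s(q)\le\sum_j\sqrt{q_j-q_{j-1}}-\frac12\sum_jw_jq_j ,
\]
and the maximum is attained. At a maximizer, consider a maximal block $i\le j\le i'$ of equal $q_j$, with $i\ge1$. On it $p_j$ has a constant value $p$. Raising $q_{i'}$ shows $x_{i'}\le p$. Lowering $q_i$ shows $x_i\ge p$, unless $q_i=0$, in which case $p=0$. Thus $p_j=x_j$ for all $j$, and (\ref{cr}) gives
\[
\frac{w_j}2q_j\le\frac{w_j}2\int_0^{x_j}\chi_{\nu_s}^{-2}=\frac{\partial S(\nu_s)}{\partial x_j}.
\]
The left side is a subgradient of the convex function $L$. The same holds at each point of the segment from $0$ to $x$, and both $L$ and $S$ vanish at $0$. Integrating,
\begin{equation}\label{LS}
L(x)\le S(\nu_s).
\end{equation}

\emph{Energy.} We claim that $\bE R_j^l\ge p_j^l$ for all integers $l\ge1$ when $t=0$. Let $e$ be a unit vector in the direction of $X_j^s$ and $y=e\cdot\sigma^s/\sqrt n$. By symmetry $a_j$ is parallel to $e$. Also
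\[
\bE[R_j^l|\cF_j]=\big|\bE[(\sigma^s/\sqrt n)^{\otimes l}|\cF_j]\big|^2\ge\bE[y^l|\cF_j]^2 .
\]
It therefore suffices to show $\bE[y^l|\cF_j]\ge|\bE[y|\cF_j]|^l$. For even $l$ this is Jensen's inequality.

For odd $l$, view the conditional density at $\sigma^s$ minus that at $-\sigma^s$ as a function of $X_j^s$. It is odd under reflection across $(\sigma^s)^\perp$, and nonnegative on the side of $\sigma^s$. Indeed this holds for $j=k$, and it is preserved by Gaussian convolution and by multiplication by positive radial functions. So the conditional law of $y$ minus that of $-y$ is a sub-probability measure on $(0,1]$. Jensen's inequality for this measure proves the claim.

Choose for each species a maximizer $q^s$. By independence $\bE\xi(R_j)\ge\xi(x_j)$, and (\ref{trial}) and (\ref{LS}) give $G_N(\cR)\le\cP(\nu)$.
\end{proof}

\section{Reversed Bound and Variational Principle}

\subsection{Two Estimates}

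The first estimate controls the overlap fluctuations; it adapts an argument of \cite{al}. Fix a species and let $V_j=\bE(R_j-p_j)^2$. We regard any sequence indexed by $j$ as a step function on $[m_1,1)$, so that $V(u)=V_j$ for $m_j\le u<m_{j+1}$.

\begin{lemma}\label{fluct}
There is an absolute constant $C$ with the following property. For every $t$ and $\cR$, if $0<\ell\le u/2$ and $[u-\ell,u+\ell]\subset[m_1,1)$, then
\[
V(u)\le C\big(p(u+\ell)-p(u-\ell)\big)^2+\frac{C\bar\alpha}{u\ell},\qquad
\bar\alpha=\alpha(u)+\frac1\ell\int_{u-\ell}^{u+\ell}\alpha .
\]
\end{lemma}

\begin{proof}
Put $Q_j=|a_j|^2/n$, $Y_j=a_j\cdot(\sigma^s-a_j)/n$ and $U_j=|\sigma^s-a_j|^2/n$. Then
\begin{equation}\label{split}
Q_j=1-U_j-2Y_j,\qquad V_j=n^{-2}\,\bE\tr C_j^2+2\,\bE Y_j^2+\Var Q_j .
\end{equation}
By Lemma \ref{ident}, $n^{-2}\bE\tr C_j^2\le\alpha_j/m_{j+1}^2$ and $n^{-2}\bE\tr A_jC_j\le\alpha_j/m_{j+1}$.

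Continue (\ref{tilt}) twice, independently, after level $j$, and condition on the two resulting spins $\sigma,\sigma'$. In the negative log-density of the fields every $f_i$ has a positive coefficient, and that of $f_j(X_j)$ is $2m_{j+1}-m_j\ge m_{j+1}$. The function $G=a_j\cdot(\sigma^s-\sigma'^s)$ has conditional mean zero, since reflections exchange the two spins. Apply Brascamp--Lieb with $W=m_{j+1}f_j(X_j)$ and $b=(\sigma^s-\sigma'^s)\cdot A_j(\sigma^s-\sigma'^s)/m_{j+1}$. It gives $2n^2\bE Y_j^2=\bE G^2\le2\,\bE\tr A_jC_j/m_{j+1}$, so
\begin{equation}\label{Y}
\bE Y(u)^2\le\alpha(u)/u^2 .
\end{equation}

Next condition on a single spin in (\ref{tilt}). Take $W=\sum_jw_jf_j(X_j)$ and $G=\sum_jc_jw_jU_j$, with $0\le c_j\le1$. The conditional mean of $G$ does not depend on the spin, by rotation invariance. Cauchy--Schwarz for the forms $\nabla^2f_j$ shows that Brascamp--Lieb applies with
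\[
b=4n^{-2}\sum_jc_jw_j\,(\sigma^s-a_j)\cdot A_j(\sigma^s-a_j).
\]
Hence $\Var\int_IU\le4\int_I\alpha(u')\,du'/u'$ for every interval $I$. Let $Q_+$ and $Q_-$ be the averages of $Q$ over $[u,u+\ell]$ and $[u-\ell,u]$. By (\ref{split}) and (\ref{Y}), $\Var Q_\pm\le C\bar\alpha/(u\ell)$.

For $i\le j$, convexity of the square gives $Q_j-Q_i\ge2\,\bE[Y_i|\cF_j]$. Averaging, $Q_--e_-\le Q(u)\le Q_++e_+$, where $\bE e_\pm^2\le C\bar\alpha/u^2$ by (\ref{Y}). The means of $Q_\pm$ and of $Q(u)$ lie in $[p(u-\ell),p(u+\ell)]$. This bounds $\Var Q(u)$, and (\ref{split}) concludes the proof.
\end{proof}

The second estimate concerns the one-body end of the interpolation. It uses the stochastic control view of the recursion \cite{ac}.

\begin{lemma}\label{end}
Let $0\le y_1\le\dots\le y_k\le1$ and $q_j=\eta_s'(y_j)$. For any exponents $m$,
\[
\psi_s(q)+\frac12\sum_{j=1}^kw_j\big(y_jq_j-\eta_s(y_j)\big)\ge S(\mu_s)-\frac12\int\eta_s\,d\mu_s-\frac{\sqrt{3B+4}}{N_s}.
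\]
\end{lemma}

\begin{proof}
We first check that, for $x,u\in\mathbb R^n$ with $|u|^2<n$,
\begin{equation}\label{sph}
f(x):=\ln\int e^{x\cdot\sigma^s}d\sigma^s\ge x\cdot u+\frac n2\ln\Big(1-\frac{|u|^2}n\Big).
\end{equation}
Write $f(x)=F(\rho)$ with $\rho=\sqrt n|x|$, and let $y=F'$. Then $y'=1-y^2-(n-1)y/\rho$, whence $(\rho^{n-1}(y-\rho y'))'=2\rho^nyy'\ge0$. So $\rho y'\le y$, that is, $\rho\le ny/(1-y^2)$. The Legendre transform $\int_0^y\rho\,dy$ of $F$ is thus at most $-\frac n2\ln(1-y^2)$, which gives (\ref{sph}).

Let $\bar q=\eta_s'(1)$. Define $r(z)$ on $[0,\bar q]$ by $\int_0^{r(z)}\chi_s^{-2}=z$, and put $b=r(\bar q)\in[\bar r,1)$. Let $m(z)=m_j$ on $[q_{j-1},q_j)$, and $m(z)=1$ for $z\ge q_k$. By the Cole--Hopf transform, $n\psi_s(q)+n\bar q/2=\Phi(0,0)$, where
\[
\partial_z\Phi+\tfrac12\big(\tr\nabla^2\Phi+m|\nabla\Phi|^2\big)=0,\qquad\Phi(\bar q,\cdot)=f .
\]
Let $\mathsf W$ be a Brownian motion in $\mathbb R^n$, and $\Pi_u$ the projection onto $u^\perp$. Consider
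\[
du=\sqrt{\tfrac n{n-1}}\,\chi_s(r(z))\,\Pi_u\,d\mathsf W,\qquad dX=m(z)u\,dz+d\mathsf W,
\]
with $X_0=0$ and a small deterministic $u_0\neq0$. It\^o's formula gives $|u_z|^2=|u_0|^2+nr(z)$, so the equation is never singular. It also gives
\[
\E f(X_{\bar q})\le\Phi(0,0)+\frac12\int m|u|^2dz,\qquad
\E\,X_{\bar q}\cdot u_{\bar q}=\int m|u|^2dz+\sqrt{n(n-1)}\,I,
\]
where $I=\int_0^{\bar q}\chi_s(r(z))\,dz=\int_0^b\chi_s^{-1}$. Using (\ref{sph}) and letting $u_0\to0$,
\[
\psi_s(q)\ge\frac12\int_0^{\bar q}(mr-1)\,dz+\Big(1-\frac1n\Big)I+\frac12\ln(1-b).
\]
Since $\eta_s''\le\chi_s^{-2}$, we have $y_jq_j-\eta_s(y_j)=\int_0^{q_j}(\eta_s')^{-1}(z)\,dz\ge\int_0^{q_j}r(z)\,dz$. The second term in the statement is therefore at least $\frac12\int(1-m)r\,dz$, and $m$ cancels in the sum. By (\ref{fub}), $\int(1-r)\,dz=I+\int\eta_s\,d\mu_s$. Finally $2S(\mu_s)=I+\ln(1-b)$, and $I\le\sqrt{\bar q}\le\sqrt{3B+4}$ by Cauchy--Schwarz.
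\end{proof}

\subsection{Reversed Bound}

\begin{theorem}[Reversed Bound]\label{rb}
For every $N$ and $0<\varepsilon\le1/2$,
\begin{equation}\label{master}
\varphi_N(\varepsilon)\ge P+\frac{\varepsilon v}2-C_0K\chi_*^{4/3}N^{-2/3}\varepsilon^{-1/3}-\frac{D\sqrt{3B+4}}N ,
\end{equation}
where $C_0$ depends only on $\lambda$. If the model is nondegenerate, then also
\begin{equation}\label{masterlog}
\varphi_N(\varepsilon)\ge P-C_\varepsilon N^{-1}\ln N .
\end{equation}
\end{theorem}

\begin{proof}
We write the proof for polynomial $\xi$. In general, keep $\mu,\eta_s,v$ and use a truncation $\tilde\xi$ in $\psi$. Since $\tilde\xi\le\xi$ on $[0,1]^D$ and $K$ does not increase, (\ref{Mprime}) below remains true, and we let $\tilde\xi\uparrow\xi$ at the end.

\emph{Step 1: interpolation.} Take $m_1=\varepsilon$ and $w_1=\dots=w_k=(1-\varepsilon)/k$. We will choose functions $\zeta^s_\tau$ on $[0,1]$, continuous in $\tau\in[0,1]$ in the $C^1$ norm and smooth in $\tau>0$, such that
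\[
\zeta_0^s=0,\qquad\zeta_1^s=\eta_s,\qquad(\zeta^s_\tau)'(0)=0,
\]
and $(\zeta^s_\tau)''$ is positive and Lipschitz for $\tau>0$. Let $M(\tau)$ be the minimum, over $0\le y_1^s\le\dots\le y_k^s\le1$, of
\[
\Psi(\tau,y)=\psi(1-\tau,q)+\frac12\sum_{s,j}\lambda_sw_j\big[y^s_j(\zeta^s_\tau)'(y^s_j)-\zeta^s_\tau(y^s_j)\big],
\qquad q^s_j=(\zeta^s_\tau)'(y_j^s)+\frac j{k^2}.
\]
By (\ref{deriv}), Lemma \ref{end} and Lemma \ref{parisi}(b),
\begin{equation}\label{ends}
M(0)\le\varphi_N(\varepsilon)-\frac{\xi(\one)}2,\qquad
M(1)\ge P-\frac{\xi(\one)}2+\frac v2-\frac{D\sqrt{3B+4}}N-\frac1k .
\end{equation}

Fix $\tau>0$ and a minimizer. The derivative of $\Psi$ in $y^s_j$ has the sign of $y^s_j-p^s_j$. Consider a maximal block $i\le j\le i'$ on which $y_j^s$ has a constant value $y$. Raising the last entry shows $y\ge p^s_{i'}$, which is trivial if $y=1$. Lowering the first shows $y\le p^s_i$, which is trivial if $y=0$. As $p^s$ is nondecreasing, $y_j=p_j$ for all $j$.

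The function $M$ is continuous, and locally Lipschitz for $\tau>0$. Where it is differentiable, $M'$ equals $\partial_\tau\Psi$ at a minimizer, so
\[
M'(\tau)=\frac12\sum_{j=1}^kw_j\Big[\bE\xi(R_j)-\sum_s\lambda_s\partial_\tau\zeta^s_\tau(p^s_j)\Big].
\]
Put $\Delta_\tau(x)=v+\sum_s\lambda_s\partial_\tau\zeta_\tau^s(x_s)-\xi(x)$. Expanding $\xi$ to second order at $p_j=\bE R_j$,
\begin{equation}\label{Mprime}
M'(\tau)\le\frac{(1-\varepsilon)v}2+\frac12\int_\varepsilon^1\Big[K\sum_sV^s(u)-\Delta_\tau(p(u))\Big]du .
\end{equation}

\emph{Step 2: fluctuations at the minimizer.} Fix a species. Since $q_{j+1}-q_j>\zeta_\tau'(p_{j+1})-\zeta_\tau'(p_j)$, inequality (\ref{cr}) and the bound $\alpha_k\le1$ give
\[
\alpha(u)\le\kappa(u)+e(u),\qquad\kappa(u)=\frac1{n\zeta_\tau''(p(u))},\qquad e\ge0,\quad\int e\le\frac{C_\tau}k .
\]
Let $\Lambda(u)$ be the smaller of $1$ and
\[
\inf_\ell\Big[\big(p(u+\ell)-p(u-\ell)\big)^2+\frac1{u\ell}\sup_{[u-\ell,u+\ell]}\kappa\Big],
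\]
where $\ell$ is as in Lemma \ref{fluct}. Only $\ell\ge1/(n\max\zeta_\tau'')$ matter, and this threshold does not depend on $k$. As $V\le4$, Lemma \ref{fluct} gives $V\le C\Lambda$ with an absolute $C$, up to a bounded term whose integral tends to zero as $k\to\infty$. We let $k\to\infty$ at fixed $N$ after integrating (\ref{Mprime}), so by dominated convergence this term can be dropped.

We call $\inf\{u:p(u)\ge y\}$ the \emph{crossing time} of the level $y$.

\emph{Step 3: the general case.} Take $\zeta^s_\tau=\tau\eta_s$. Then $\Delta_\tau=\Delta\ge0$ and $\kappa\le\bar\kappa:=\chi_*^2/(n\tau)$.

Let $I=[w,2w]\cap[\varepsilon,1)$, $0<x\le1$ and $\ell=\bar\kappa/(wx^2)$. Suppose $\ell\le w/2$. Then $\Lambda(u)\le2x^2$ for $u\in I$, unless $u$ is within $\ell$ of $\varepsilon$, of $1$, or of the crossing time of a positive multiple of $x$. There are at most $3/x$ such points, so
\[
|\{u\in I:\Lambda(u)>2x^2\}|\le\min\Big(w,\frac{6\bar\kappa}{wx^3}\Big).
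\]
This is trivially true when $\ell>w/2$. Integrating against $4x\,dx$ gives $\int_I\Lambda\le C\bar\kappa^{2/3}w^{-1/3}$. Summing over $w=2^i\varepsilon$ gives $\int\Lambda\le C\bar\kappa^{2/3}\varepsilon^{-1/3}$, with $C$ absolute. Since $\tau^{-2/3}$ is integrable, (\ref{ends}) and (\ref{Mprime}) yield (\ref{master}).

\emph{Step 4: the nondegenerate case.} Constants may now depend on $\varepsilon$. Let $\cZ_s$ be the projection of $\cZ$ on the $s$-th axis; it contains $0$. Put
\[
d_s(r)=\dist(r,\cZ_s),\qquad \pi_s(r)=\prod_{z\in\cZ_s}(r-z),\qquad \omega_\tau(y)=y^2(y^2+\tau)^{-1/4},
\]
so that $|\pi_s|\le d_s$. For a small $c_1>0$ take
\[
\zeta^s_\tau=\tau\eta_s+c_1\tau\,(\omega_\tau-\omega_1)\circ\pi_s .
\]
Since $\tau\omega_\tau$ increases with $\tau$, we have $\partial_\tau\zeta^s_\tau\ge\eta_s-c_1d_s^2$. Direct differentiation gives $|\omega_\tau'|\le2$ and $\omega_\tau''(y)\ge\frac34(y^2+\tau)^{-1/4}$ on $[-1,1]$. The zeros of $\pi_s$ are simple and $\eta_s''\ge1$. So, for $c_1$ small enough,
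\[
\Delta_\tau(x)\ge c\sum_sd_s(x_s)^2,\qquad(\zeta^s_\tau)''\ge c\,\tau\,(d_s^2+\tau)^{-1/4}.
\]
It remains to bound $\int(\Lambda-c_2d(p)^2)_+$ for each species, where $c_2>0$ is fixed.

For dyadic $x\le1$, let $E_x$ be the set where $2x^2<\Lambda\le8x^2$ and $\Lambda>c_2d(p)^2$. If $u\in E_x$, the two multiples of $x$ that enclose $p(u)$ are within $Cx$ of $\cZ_s$. The number of such multiples is bounded by a constant. Take
\[
\ell=C_1\frac{x^{1/2}+\tau^{1/4}}{N\tau x^2},
\]
and suppose $\ell\le\varepsilon/2$. If $u\in E_x$ were farther than $\ell$ from their crossing times and from $\varepsilon$ and $1$, then on $[u-\ell,u+\ell]$ the function $p$ would vary by at most $x$, and $\kappa\le C(x^{1/2}+\tau^{1/4})/(N\tau)$. For $C_1$ large this gives $\Lambda(u)\le2x^2$, a contradiction. Hence $|E_x|\le C\ell$, which is also true when $\ell>\varepsilon/2$.

The scales $x<N^{-1/2}$ contribute at most $8/N$. Summing $8x^2|E_x|$ over the others,
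\[
\int(\Lambda-c_2d(p)^2)_+\le C\,\frac{1+\tau^{1/4}\ln N}{N\tau}.
\]
Use this for $\tau\ge1/N$, and $\Lambda\le1$ for $\tau<1/N$. Integrating (\ref{Mprime}) gives (\ref{masterlog}).
\end{proof}

\subsection{Extended Variational Principle}

\begin{theorem}[Extended Variational Principle]\label{evp}
For every $\xi$ and every $N$,
\[
P-C\varrho_N\ \le\ \frac1N\E\ln Z_N\ \le\ \inf_\cR G_N(\cR)\ \le\ P,
\]
where
\[
\varrho_N=\begin{cases}
N^{-4/7}&\text{in general},\\
N^{-2/3}&\text{if }\mu(\{0\})>0,\\
N^{-1}\ln N&\text{if the model is nondegenerate}.
\end{cases}
\]
\end{theorem}

\begin{proof}
The function $h_N(\varepsilon)=\varphi_N(\varepsilon)-P-\varepsilon v/2$ is convex. Apply Theorem \ref{exact} to $(1-\varepsilon)\mu+\varepsilon\delta_0$ and use Lemma \ref{parisi}(c). This gives
\begin{equation}\label{hup}
h_N(\varepsilon)\le B^{3/2}\varepsilon^2/2,
\end{equation}
and, as $\varepsilon\to0$, $\inf G_N\le P$. The middle inequality is Theorem \ref{gb}. By convexity,
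\begin{equation}\label{extra}
h_N(\varepsilon)\ge2h_N(\varepsilon_0)-h_N(2\varepsilon_0-\varepsilon),\qquad0\le\varepsilon\le\varepsilon_0\le1/4 .
\end{equation}
Take $\varepsilon_0=N^{-2/7}/4$. Then (\ref{master}), (\ref{hup}) and (\ref{extra}) give
\begin{equation}\label{unif}
\Big|\varphi_N(\varepsilon)-P-\frac{\varepsilon v}2\Big|\le CN^{-4/7},\qquad0\le\varepsilon\le N^{-2/7}/4 .
\end{equation}
If $\mu(\{0\})>0$, then $v=\Delta(0)=0$, and Theorem \ref{exact} with $\nu=\mu$ gives $h_N\le0$ on $[0,\mu(\{0\}))$. In that case use (\ref{extra}) with $\varepsilon_0=\mu(\{0\})/4$, together with (\ref{master}) or (\ref{masterlog}).
\end{proof}

The theorem also holds for the original trial function of \cite{ass,lds}, with the infimum over all Random Overlap Structures, when $\xi$ is convex on $[-1,1]^D$ and has no linear term. The middle inequality is then the usual interpolation bound. For the last one, take a cascade with overlaps $x_j$ and fields $q_j^s=\partial_s\xi(x_j)/\lambda_s$, completed by a last level with overlap $\one$ and exponent tending to one. Its trial function tends to
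\[
\frac{\xi(\one)}2+\psi(0,q)+\frac12\sum_jw_j\big(x_j\cdot\nabla\xi(x_j)-\xi(x_j)\big),
\]
which is at most $\cP(\sum_jw_j\delta_{x_j})$ by (\ref{LS}).

\subsection{Examples and Optimality}

\begin{theorem}\label{ex}
We have $\mu(\{0\})>0$ if all terms of $\xi$ have degree at least three. The same holds if $D=1$, $\xi'(0)=0$ and $\xi'''(0)>0$. The pure model $\xi(x)=\beta^2x^p$ is nondegenerate for all $p\ge3$ and $\beta>0$.
\end{theorem}

\begin{proof}
In all cases $v=0$. In the first, $x\cdot\nabla\xi\ge3\xi$, so Lemma \ref{parisi}(d) gives $\xi(\underline x)=0$. Then $\Delta(\underline x)=0$ forces $\underline x=0$. As $\Delta\ge c|x|^2$ near $0$, this point is isolated in the support.

In the second case Lemma \ref{parisi}(d) again gives $\underline x=0$. If there were no atom, zeros of $\Delta$, and hence of $\Delta''$, would accumulate at $0$. At the latter $\chi=(\xi'')^{-1/2}$. This would give $\mu(\{0\})=-\chi'(0)=\frac12\xi'''(0)\xi''(0)^{-3/2}>0$, a contradiction.

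For the pure model, $\Delta''$ has on $(0,\bar r]$ the sign of $(\xi'')^{-1/2}-\chi$, which is strictly convex and blows up at $0$. So $\Delta''>0$ outside a closed interval $J$, possibly empty, and $\Delta''<0$ in the interior of $J$. We have $\Delta(0)=\Delta'(0)=0<\Delta''(0)$. Any other zero of $\Delta$ is a minimum in $(0,\bar r)$, so it lies strictly to the right of $J$. There is at most one such zero, and $\Delta''>0$ there.
\end{proof}

The rate $N^{-1}\ln N$ cannot be improved. For pure models with $p\ge3$ and $\beta$ large, Subag \cite{subag} proved that $\ln Z_N-NP+c\ln N$ is tight for some $c>0$. Theorem \ref{exact} gives $\E e^{\varepsilon(\ln Z_N-NP)}\le1$ for a fixed $\varepsilon>0$, so the positive part of $\ln Z_N-NP$ has bounded mean. Hence $NP-\E\ln Z_N\ge(c-o(1))\ln N$.

No exponent above $2/3$ can hold for all models. In the two-body model at low temperature, $N^{-1/3}(\ln Z_N-NP)$ converges in law to a positive multiple of the GOE Tracy--Widom variable \cite{bl}, whose mean is negative. The positive parts are uniformly integrable by (\ref{hup}) with $\varepsilon=N^{-1/3}$. So $P-\varphi_N(0)\ge cN^{-2/3}$ for large $N$.

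\section{Fluctuations and Ground States}

\begin{theorem}[Central Limit Theorem]\label{clt}
For every $\xi$, $(\ln Z_N-NP)/\sqrt N$ converges in law to a centered Gaussian with variance
\[
v=\xi(\underline x)-\tfrac12\,\underline x\cdot\nabla\xi(\underline x),
\]
which is positive exactly when $\xi$ has a linear term. Moreover $\Var\ln Z_N\le Nv+CN^{5/7}$. This bound improves to $CN^{1/3}$ if $\mu(\{0\})>0$, and to $C\ln N$ if the model is nondegenerate.
\end{theorem}

\begin{proof}
For fixed $z>0$, (\ref{unif}) gives
\[
\ln\E e^{z(\ln Z_N-NP)/\sqrt N}=z\sqrt N\big(\varphi_N(z/\sqrt N)-P\big)=\frac{z^2v}2+O(N^{-1/14}).
\]
Convergence of moment generating functions on an open interval, to that of a probability law, implies convergence in law \cite{mrs}. By convexity,
\[
\Var\ln Z_N=2N\varphi_N'(0)\le Nv+2N\,\frac{h_N(\varepsilon_0)-h_N(0)}{\varepsilon_0},
\]
and we choose $\varepsilon_0$ as in the proof of Theorem \ref{evp}.
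\end{proof}

\subsection{Deterministic Fields}

For $h\in\mathbb R^D$, let $Z_N(h)$ be the partition function of $H_N(\sigma)+\sum_sh_s\sum_i\sigma^s_i$. In this subsection $P,\mu,v,\chi_s$ refer to $\xi_h(x)=\xi(x)+\sum_s\lambda_sh_s^2x_s$, and constants may depend on $h$.

\begin{theorem}
We have $P-CN^{-4/7}\le\frac1N\E\ln Z_N(h)\le P+C/N$. Moreover $(\ln Z_N(h)-NP)/\sqrt N$ converges in law to a centered Gaussian with variance $v-\frac12\sum_s\lambda_sh_s^4\chi_s(0)^2$.
\end{theorem}

\begin{proof}
By rotation invariance, the partition function of $\xi_h$ has the law of $Z_N(h+y)$. Here $y_s=h_s(|g^s|/\sqrt{N_s}-1)$, and the $g^s$ are standard Gaussian vectors in $\mathbb R^{N_s}$, independent of each other and of $H_N$. Both $|\E y|$ and $\E|y|^2$ are $O(1/N)$. Put $l_s=\lambda_sh_s\chi_s(0)$ and consider the convex functions
\[
F(z)=\ln Z_N(h+z)-NP-Nl\cdot z,\qquad\bar F(z)=\E F(z).
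\]
Apply Jensen's inequality in $y$ and Theorem \ref{evp} to $\xi_{h+z}$, and bound the minimum for $\xi_{h+z}$ by the value of its functional at $\mu$. This gives $\bar F(z)\le C(1+N|z|^2)$. Theorem \ref{evp} for $\xi_h$ gives $\E\bar F(y)\ge-CN^{3/7}$. Hence
\[
\bar F(0)\ge2\,\E\bar F(y)-\E\bar F(2y)\ge-CN^{3/7},
\]
which proves the first claim.

Since $\bar F(z)\ge2\bar F(0)-\bar F(-z)$, Gaussian concentration shows that $F$ is $O(\sqrt N)$ in probability at the center and the vertices of the cube $[-N^{-1/4},N^{-1/4}]^D$. By convexity its Lipschitz constant on the cube of half this size is $O(N^{3/4})$ in probability. So $(F(y)-F(0))/\sqrt N\to0$ in probability. By Theorem \ref{clt}, $F(0)/\sqrt N+\sqrt N\,l\cdot y$ is asymptotically Gaussian with variance $v$. The two summands are independent, and the second is asymptotically Gaussian with variance $\frac12\sum_s\lambda_sh_s^4\chi_s(0)^2$. Dividing characteristic functions ends the proof.
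\end{proof}

\subsection{Zero Temperature}

Let $P(\beta)$ be the Crisanti--Sommers value of $\beta^2\xi$.

\begin{theorem}
The limit $e_\infty=\lim_{\beta\to\infty}P(\beta)/\beta$ exists, and for every $N$
\[
e_\infty-CN^{-4/7}\le\frac1N\,\E\max_{S_N}H_N\le e_\infty .
\]
\end{theorem}

\begin{proof}
Let $\beta\ge1$; constants do not depend on $\beta$. The point mass at $(1-1/\beta)\one$ shows $P(\beta)\le C\beta$. Since $S\ge0$ and $\xi(\one)-\xi(x)\ge c(1-x_s)$, we also have $P(\beta)\ge c\beta^2\chi_*$. So $\chi_*\le C/\beta$, while $B$ and $K$ are at most $C\beta^2$. With $\varepsilon_0=N^{-2/7}/(4\beta)$, inequalities (\ref{master}), (\ref{hup}) and (\ref{extra}) give
\[
0\le P(\beta)-\frac1N\E\ln\int e^{\beta H_N}d\sigma\le C\beta N^{-4/7}.
\]
Divide by $\beta$ and let $\beta\to\infty$. Every limit point of $P(\beta)/\beta$ satisfies the stated bounds for all $N$, so there is only one.
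\end{proof}

For $\xi=x_1\cdots x_D$, the upper bound says that the expected injective norm of an $N_1\times\dots\times N_D$ standard Gaussian tensor never exceeds its asymptotic value $e_\infty\sqrt N$.

\section{Conclusion}

The Extended Variational Principle holds with a rate for all mixed spherical models, convex or not, and its upper half is exact at every size. The logarithmic rate for nondegenerate models is optimal. We do not claim that the general exponent $4/7$ is sharp: the best exponent valid for all models lies between $4/7$ and $2/3$. The loss comes from the factor $\varepsilon^{-1/3}$ in (\ref{master}), that is, from the levels of the cascade with small exponent. A better estimate of the overlap fluctuations at those levels is the main open problem.

\end{document}
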